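\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{assume}[thm]{Assumption}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\def\R{\mathbb R}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\T{\mathbb T}
\def\cE{\mathcal E}
\def\one{\mathbf 1}
\def\t{\mathsf T}
\def\eps{\varepsilon}

\title{The spiking barrier and the onset of synchrony\\ in electrically coupled neuronal networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The exponential rate of spontaneous spiking in an electrically coupled network of Type~I excitable neurons is determined for every connected graph and every value of the rescaled coupling strength. The result holds for the conductance-based model itself, in the joint limit of small rescaled noise and small distance to the bifurcation. The barrier that the network has to overcome is the cube of a Sobolev constant of its graph. From this we obtain an exact formula for the coupling strength at which spikes start synchronously, and a cubic law for the barrier at intermediate coupling. We also find the exact transition in the minimization problem on the surface of a cube, which Medvedev and Zhuravytska proposed for this model. That problem underestimates the barrier at every positive coupling below its own threshold, and its minimizers never form clusters. On expanders of bounded degree with $n$ nodes, the onset of synchrony is of order $n^{1/3}$. On random regular graphs, the rescaled onset converges to a nonconstant random variable determined by the short cycles. On lattices, we find the orders of the onset and of the barrier in every dimension. The critical dimension is six.
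\end{abstract}

\section{Introduction}
Gap junctions let neighboring neurons exchange current while they are still below the firing threshold. They therefore influence both how often a population fires and which of its cells fire together \cite{CL04}. In the Locus Coeruleus, changes in the strength of electrical coupling have been proposed as the cause of the transitions between fast irregular and slow synchronized activity that accompany changes in cognitive performance \cite{UCS99}. This leads to a concrete question about networks of excitable cells driven by weak noise. How long does such a network wait for a spike, and in what pattern does the spike start?

Medvedev and Zhuravytska \cite{MZ} approached this question by a formal center manifold reduction to a gradient system with potential $U$. They registered a spike when one of the cells reaches the threshold of an \emph{isolated} neuron. The Freidlin--Wentzell theory \cite{FW} then leads to the minimization of $U$ on the surface of a cube. For this problem they found a first order expansion at weak coupling, a sufficient condition for synchrony at strong coupling, and a necessary condition for clusters in between. However, a coupled cell at the threshold of an isolated one is in general pulled back by its neighbors, so an exit from the cube need not produce a spike.

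In the present work we follow the trajectory until it leaves a fixed neighborhood of the rest state. Our main result, Theorem~\ref{main}, gives the logarithmic asymptotics of this time and the pattern in which the spike starts. It applies to the original non-gradient model with degenerate noise. For a graph with Laplacian $L$ and rescaled coupling strength $\gamma\ge0$, the barrier is
\[
\Delta(\gamma)=\frac43\left(\min_{u\ne0}\frac{|u|_2^2+\frac\gamma2\,u^\t Lu}{|u|_3^2}\right)^3 .
\]
Spikes start synchronously above an explicit threshold $\gamma_s$ and not below it (Theorem~\ref{sync}). Theorem~\ref{cubic} describes the barrier at intermediate coupling. Theorem~\ref{cube} shows that the cube problem gives the right exponent only without coupling or beyond a second threshold $\gamma_\square>\gamma_s$. On expanders of bounded degree, $\gamma_s$ is of order $n^{1/3}$, while $\gamma_\square$ is at least of order $n$. In particular, the bound uniform in $n$ suggested in \cite[Remark~4.8]{MZ} holds for neither of them. Theorems~\ref{lattice} and~\ref{random} treat lattices and random regular graphs.

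Several lines of earlier work are close to ours. Berglund, Fernandez, and Gentz \cite{BFG} analyzed the synchronization of noise-induced transitions on a ring of symmetric bistable units. Escape in networks of asymmetric bistable units has been studied by bifurcation analysis \cite{ACT} and by mean-field approximations \cite{IK}. Arrhenius laws for gradient systems with blow-up were proved by Groisman, Saglietti, and Saintier \cite{GS,GSS}. The $3/2$ power law for the barrier near a saddle-node bifurcation is classical in physics \cite{DK}. Poquet \cite{Po} justified a reduction of the escape problem in a different setting, that of nearly reversible systems. The description of a potential well by a Sobolev constant is borrowed from the theory of semilinear equations \cite{PS}, and our saddles solve a graph version of the Lin--Ni--Takagi problem \cite{LNT}.

Section~\ref{model} introduces the model. Section~\ref{analysis} proves the law of the first spike and applies it to weak, strong, and intermediate coupling. Section~\ref{another} is devoted to the cube problem, and Section~\ref{topology} to the role of the network topology. Section~\ref{discuss} discusses the results and their scope.

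\section{The model}\label{model}
\subsection{The single cell model}
A single neuron is described by $\dot x=\mathsf f(x,\mu)$, $x\in\R^{d_0}$, where $\mu>0$ measures the distance to a saddle-node bifurcation. Two matrices $J,P\in\R^{d_0\times d_0}$ specify how the coupling and the noise enter. In a conductance-based model, both act on the voltage alone.

\begin{assume}\label{SN}
The function $\mathsf f$ is $C^3$ near $(0,0)$, and $\mathsf f(0,0)=0$. The matrix $A=D_x\mathsf f(0,0)$ has an algebraically simple zero eigenvalue, and its other eigenvalues have negative real parts. With $Ae=0$, $p^\t A=0$, and $p^\t e=1$, the numbers
\[
a_1=\tfrac12p^\t D_x^2\mathsf f(0,0)(e,e),\quad a_2=-p^\t\partial_\mu\mathsf f(0,0),\quad a_3=p^\t Je,\quad a_4=|P^\t p|
\]
are positive.
\end{assume}
These are the local hypotheses of \cite[\S4.1]{MZ}.

\subsection{The electrically coupled network}
Let $G$ be a connected simple graph on $[n]=\{1,\dots,n\}$, $n\ge2$. Denote its Laplacian by $L$, the smallest positive eigenvalue of $L$ by $\lambda_2$, and the minimal degree by $d_{\min}$. The network is
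\begin{equation}\label{net}
dx^{(i)}=\Big(\mathsf f(x^{(i)},\mu)-g\sum_{j}L_{ij}Jx^{(j)}\Big)dt+\sigma P\,dW^{(i)},\qquad i\in[n],
\end{equation}
where the $W^{(i)}$ are independent standard Brownian motions in $\R^{d_0}$.

For $u\in\R^n$ we write $|u|_r=(\sum_i|u_i|^r)^{1/r}$, $|u|=|u|_2$, $u_{\max}=\max_iu_i$, and
\[
\cE(u)=u^\t Lu=\sum_{\{i,j\}\text{ an edge}}(u_i-u_j)^2 .
\]
Products and powers of vectors are taken componentwise. The vectors $\mathbf e_i$ form the standard basis, and $\one=(1,\dots,1)$.

\subsection{Slow and fast variables}
Put
\[
\eps=\sqrt{a_1a_2\mu},\qquad \gamma=a_3g/\eps,\qquad \delta=a_1a_4\sigma\eps^{-3/2},\qquad s=\eps t,
\]
and write $x^{(i)}=(\eps/a_1)(z_ie+\xi_i)$ with $z_i\in\R$ and $\xi_i\in\ker p^\t$. We keep $\gamma\ge0$ fixed. Then (\ref{net}) becomes
\begin{align}
dz&=(-\nabla U(z)+r)\,ds+\delta\,dw,\label{slow}\\
d\xi&=(\eps^{-1}\mathcal A\xi+r')\,ds+\delta B\,dW,\label{fast}
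\end{align}
where
\begin{equation}\label{pot}
U(z)=\frac\gamma2\cE(z)+\sum_i\Big(\frac23+z_i-\frac{z_i^3}3\Big).
\end{equation}
Here $W$ is a standard Brownian motion in the time $s$, and so is $w$, with $w_i=a_4^{-1}p^\t PW^{(i)}$. The matrix $B$ is constant. The operator $\mathcal A$ is the restriction of $I_n\otimes A$ to $(\ker p^\t)^n$, so its spectrum lies in the open left half-plane.

The drift in the new variables is $a_1\eps^{-2}$ times the drift in (\ref{net}), and
\[
\mathsf f(x,\mu)=Ax+\mu\,\partial_\mu\mathsf f(0,0)+\tfrac12D^2_x\mathsf f(0,0)(x,x)+O(|x|^3+\mu|x|+\mu^2).
\]
Hence there are $C_0,\rho_0>0$ such that
\begin{equation}\label{rem}
|r|\le C_0(R|\xi|+\eps R^3),\quad |r'|\le C_0R^2\qquad\text{if }\ |z|_\infty,|\xi|\le R,\quad 1\le R\le\rho_0/\eps .
\end{equation}
Dropping $r$ from (\ref{slow}) gives the reduced model of \cite{MZ}. We retain it.

\section{The variational analysis of spiking}\label{analysis}
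We first locate the lowest saddles of $U$ and show that they govern spiking in (\ref{net}). Then we study their dependence on the coupling strength.

\subsection{The potential barrier}
Throughout the paper, $u=(z+\one)/2$ and $\kappa=\gamma/2$. We use $u$ and $z$ as two coordinate systems on the same space. The rest state is $u=0$. With $\|u\|^2=|u|^2+\kappa\cE(u)$, we have
\[
U=4\|u\|^2-\frac83\sum_iu_i^3,
\]
and the gradient flow $\dot z=-\nabla U(z)$ reads
\begin{equation}\label{flow}
\dot u=2(u^2-u-\kappa Lu).
\end{equation}
Define
\begin{equation}\label{S}
S=S(\kappa)=\min_{u\neq0}\frac{\|u\|^2}{|u|_3^2},\qquad \Delta=\Delta(\gamma)=\frac43S^3,\qquad E=\{\|u\|^2<S^3\}.
\end{equation}
The function $S$ is continuous, concave, and nondecreasing, with $S(0)=1$. Testing with $\one$ and $\mathbf e_i$ gives
\begin{equation}\label{Supper}
S\le\min\{n^{1/3},\,1+\kappa d_{\min}\}.
\end{equation}
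A \emph{ground state} is a nonnegative minimizer in (\ref{S}) normalized by $|u|_3=S$. The set $Z$ of ground states is compact. It is nonempty because taking absolute values does not increase $\cE$.

\begin{lem}\label{well}
If $\|u\|^2=t^2S^3$ with $t>0$, then $U\ge\Delta\,(3t^2-2t^3)$, with equality exactly when $u/t\in Z$. Ground states are critical points of $U$. Every critical point other than the rest state and the ground states has $U>\Delta$.
\end{lem}
\begin{proof}
The first claim follows from $\sum u_i^3\le|u|_3^3\le S^{-3/2}\|u\|^3$. The Euler--Lagrange equation of a ground state is
\begin{equation}\label{EL}
u+\kappa Lu=u^2,
\end{equation}
which is the equation for the critical points of $U$. Any solution $u\ne0$ of (\ref{EL}) satisfies $\|u\|^2=\sum u_i^3\le S^{-3/2}\|u\|^3$. Hence $U=\frac43\|u\|^2\ge\Delta$, and by the first claim equality forces $u\in Z$.
\end{proof}

Let $h\ge2\sqrt n$, so that $z_{\max}<h$ on $\bar E$. For $\eta\ge0$ the set
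\[
D_\eta=\{z:\ z_{\max}\le h,\ U(z)\le\Delta+\eta\}
\]
is compact. An \emph{escape orbit} is a solution $\varphi:(-\infty,0]\to D_0\setminus E$ of $\dot\varphi=-\nabla U(\varphi)$ with $\varphi_{\max}(0)=h$. Its $\alpha$-limit set consists of critical points. By Lemma~\ref{well}, it therefore tends to $Z$ as $s\to-\infty$. The endpoints $\varphi(0)$ of the escape orbits form a compact set $\Gamma_h$, which we call the set of \emph{firing patterns}.

\subsection{The exit problem}
For $\rho>0$ define
\[
T=\inf\{s:\ \max(|z(s)|_\infty,|\xi(s)|)=\rho/\eps\},\qquad \tau_h=\inf\{s:\ z_{\max}(s)=h\},
\]
and stop the process at $T$. In the original variables, $T$ is the exit time from a neighborhood of the origin that depends on neither $\mu$ nor $\sigma$. An exit with $z_{\max}=\rho/\eps$ takes a cell out on the outgoing side of the saddle-node. We call it a \emph{spike}.

\begin{thm}\label{main}
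Let Assumption~\ref{SN} hold, and fix $G$ and $\gamma\ge0$. There are $\rho_1,h_1>0$ with the following property. Fix $0<\rho\le\rho_1$ and $h\ge h_1$. Let $\eps\to0$ and $\delta\to0$ at arbitrary relative rates, with deterministic initial data $(z(0),\xi(0))\to(-\one,0)$. Then
\begin{description}
\item[A)] $\delta^2\ln T\to2\Delta(\gamma)$ in probability;
\item[B)] $\operatorname{dist}(z(\tau_h),\Gamma_h)\to0$ in probability;
\item[C)] $\P\{\tau_h<T\le\tau_h+2/h\ \text{ and }\ z_{\max}(T)=\rho/\eps\}\to1$.
\end{description}
\end{thm}

In terms of the original parameters, A) says that
\[
\ln T=(1+o(1))\,\frac{8a_2^{3/2}}{3a_1^{1/2}a_4^2}\,\frac{\mu^{3/2}}{\sigma^2}\,
S\Big(\frac{a_3g}{2\sqrt{a_1a_2\mu}}\Big)^3 .
\]

The proof follows the general strategy of \cite[Chapter~4]{FW}. The theorems given there do not apply directly, because $z$ is not Markov, its drift varies with $\eps$, and the saddles may be degenerate. We need two lemmas.

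Let $c(z)$ be the infimum of $\frac12\int_0^{t}|\chi|^2ds$ over all $t>0$ and $\chi\in L^2(0,t;\R^n)$ for which the solution of
\[
\dot\varphi=-\nabla U(\varphi)+\chi,\qquad\varphi(0)=z,
\]
exists on $[0,t]$ and has $\varphi_{\max}(t)>h$. Steering along segments at unit speed shows that $c$ is finite and locally Lipschitz. A polynomial has finitely many critical values. From now on $\eta\in(0,1)$ is so small that $U$ has none in $(\Delta,\Delta+\eta]$.

\begin{lem}\label{cost}
We have $c=0$ on $D_0\setminus E$ and $c\le2\Delta$ on $D_\eta$.
\end{lem}
\begin{proof}
An orbit of the gradient flow that starts in $D_\eta$ either reaches $\{z_{\max}>h\}$ or accumulates at a critical point in $D_\eta$. By Lemma~\ref{well}, an orbit with $U<\Delta$ cannot meet $\partial E$. Such an orbit therefore tends to the rest state if it starts in $E$, and reaches $\{z_{\max}>h\}$ otherwise.

A point of $D_0\setminus\bar E$ is not critical, so $U<\Delta$ along its orbit at positive times. Thus $c=0$ there. The remaining points of $D_0\setminus E$ are the ground states $u^*$. They are limits of the points $tu^*\in D_0\setminus\bar E$ as $t\downarrow1$. This proves the first claim.

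For $0<t<1$, the orbit of $tu^*$ tends to the rest state. Following it backwards requires $\chi=2\nabla U$ and costs at most $2\int|\nabla U|^2ds\le2\Delta$. By continuity, $c\le2\Delta$ at the rest state, and hence at all critical points in $D_\eta$. Following the flow forwards costs nothing, so the second claim follows.
\end{proof}

For $\nu\in(0,1)$, let $\zeta$ be the first time at which $z_{\max}=h$, or $U(z)=\Delta+\eta$, or $|\xi|=\nu$. For small $\eps$, the process is not stopped before $\zeta$. By (\ref{rem}),
\begin{equation}\label{small}
|r|\le C(\nu+\eps),\qquad|r'|\le C\qquad\text{on }[0,\zeta],
\end{equation}
with $C$ independent of $\eta$ and $\nu$. For a compact set $K\subset D_\eta$ put
\[
s_1=\inf\{s\ge0:z(s)\in K\},\quad s_{j+1}=\inf\{s\ge s_j+1:z(s)\in K\},\quad N_K=\#\{j:s_j<\zeta\}.
\]
The disjoint windows $[s_j,s_j+1)$, $j\le N_K$, cover the times spent in $K$ before $\zeta$.

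\begin{lem}\label{visits}
If $c_1>\max_Kc$, then $\E N_K\le e^{c_1/\delta^2}$ for all sufficiently small $\nu,\eps,\delta$.
\end{lem}
\begin{proof}
Choose $c_2$ with $\max_Kc<c_2<c_1$. For $y\in K$ take an admissible control $\chi_y$ on $[0,t_y]$ of cost less than $c_2$. By Gronwall's inequality, there is $\omega_y>0$ such that every continuous path $\psi$ with
\[
\Big|\psi(t)-y+\int_0^t(\nabla U(\psi)-\chi_y)\,ds\Big|\le3\omega_y,\qquad0\le t\le t_y,
\]
satisfies $\psi_{\max}(t_y)>h$. Cover $K$ by finitely many balls with centers $y$ and radii $\omega_y$. Let $m$ be an integer larger than all the corresponding $t_y$. Take $\nu$ and $\eps$ so small that $m|r|\le\min\omega_y$ in (\ref{small}).

Suppose that $s_j<\zeta$, and let $y$ be the center of the first ball that contains $z(s_j)$. The event
\[
\sup_{t\le t_y}\Big|\delta\big(w(s_j+t)-w(s_j)\big)-\int_0^t\chi_y\,ds\Big|<\omega_y
\]
forces $\zeta\le s_j+m$. By the strong Markov property of $W$ and Schilder's theorem \cite[Chapter~3]{FW}, its conditional probability is at least $e^{-c_2/\delta^2}$ for small $\delta$. Since $s_{j+m}\ge s_j+m$,
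\[
\P\{N_K\ge j+m\}\le(1-e^{-c_2/\delta^2})\,\P\{N_K\ge j\}.
\]
Summation gives $\E N_K\le me^{c_2/\delta^2}\le e^{c_1/\delta^2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
In each step, $\nu$ is chosen sufficiently small in terms of the constants introduced before it, and only then do $\eps$ and $\delta$ tend to zero. The two lemmas with $K=D_\eta$ give, for any $\iota>0$,
\begin{equation}\label{Ezeta}
\E\zeta\le e^{(2\Delta+\iota)/\delta^2}.
\end{equation}

\emph{Step 1: the fast variables stay small.} Let $M$ be the positive definite solution of $\mathcal A^\t M+M\mathcal A=-I$, and put $\Psi=\exp(\lambda\,\xi^\t M\xi/\delta^2)$. Here $\lambda$ is fixed so large that $\lambda\,\xi^\t M\xi\ge2\Delta+4$ when $|\xi|=\nu$. By It\^o's formula and (\ref{small}), the drift of $\Psi$ before $\zeta$ is at most
\[
\lambda\delta^{-2}\,\Psi\,(C_\lambda-|\xi|^2/\eps),
\]
with $C_\lambda$ independent of $\eps$ and $\delta$. This is positive only if $|\xi|^2<C_\lambda\eps$, and then $\Psi\le e^{1/\delta^2}$ for small $\eps$. So the drift and $\Psi(0)$ are eventually at most $e^{2/\delta^2}$. By (\ref{Ezeta}) with $\iota=1$, we get $\E\Psi(\zeta)\le2e^{(2\Delta+3)/\delta^2}$. Hence $\P\{|\xi(\zeta)|=\nu\}\to0$.

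\emph{Step 2: the time $\tau_h$.} Let $0<\theta<2$ and $\iota>0$. The drift of $\Phi=\exp(\theta U(z)/\delta^2)$ is
\begin{equation}\label{drift}
\frac\theta{\delta^2}\,\Phi\,\Big(-\big(1-\tfrac\theta2\big)|\nabla U|^2+\nabla U\cdot r+\frac{\delta^2}2\operatorname{tr}D^2U\Big).
\end{equation}
Choose compact neighborhoods $K_0$ of the rest state and $K_1$ of $Z$ in $D_\eta$ such that $U\le\iota$ on $K_0$, while $U\le\Delta+\iota$ and $c<\iota$ on $K_1$. On the rest of $D_\eta$, $|\nabla U|$ is bounded away from zero. There (\ref{drift}) is negative for small $\nu,\eps,\delta$. Thus, for every stopping time $\tau\le\zeta$,
\begin{equation}\label{lyap}
\E\Phi(\tau)\le e^{3\iota/\delta^2}\Big(1+\E\tau+e^{2\Delta/\delta^2}\,\E\int_0^\tau 1_{K_1}(z(s))\,ds\Big).
\end{equation}
Take $\tau=\zeta$ and use (\ref{Ezeta}) and Lemma~\ref{visits} for $K_1$. This gives
\[
\P\{U(z(\zeta))=\Delta+\eta\}\le3\exp\big\{\big(2\Delta+4\iota-\theta(\Delta+\eta)\big)/\delta^2\big\},
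\]
which tends to zero if $\theta$ is close to $2$ and $\iota$ is small. Together with Step~1, this proves that for every small $\eta$ and all sufficiently small $\nu$,
\begin{equation}\label{good}
\P\{\zeta=\tau_h\}\to1 .
\end{equation}
Let $0<\alpha<2\Delta$. By (\ref{Ezeta}), (\ref{good}), and Markov's inequality, $\P\{\tau_h>e^{(2\Delta+\alpha)/\delta^2}\}\to0$.

For the lower bound, let $\tau'$ be the exit time from $\{\|u\|^2<t^2S^3\}$, where $0<t<1$. Take $K_1$ disjoint from the closure of this set. Put $s_*=e^{(2\Delta-\alpha)/\delta^2}$ and apply (\ref{lyap}) to $\tau=\min(\tau',\zeta,s_*)$. By Lemma~\ref{well},
\[
\P\{\tau'\le\min(\zeta,s_*)\}\le2\exp\big\{\big(2\Delta-\alpha+3\iota-\theta\Delta(3t^2-2t^3)\big)/\delta^2\big\}.
\]
This tends to zero if $t$ is close to $1$, $\theta$ is close to $2$, and $\iota$ is small. Since $\tau'\le\tau_h$, we conclude from (\ref{good}) that
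\begin{equation}\label{tauh}
\delta^2\ln\tau_h\to2\Delta\quad\text{in probability.}
\end{equation}

\emph{Step 3: the firing pattern.} Fix $\omega>0$. By Lemma~\ref{cost}, we can choose $\eta\le\omega$ so that $c<\omega^2/(4n)$ on $K=D_\eta\setminus E$. Consider the event that $\delta\sup_{t\le1}|w(s_j+t)-w(s_j)|>\omega$ for some $j\le N_K$. By the reflection principle and Lemma~\ref{visits}, its probability is at most
\[
2n\,e^{-\omega^2/(2n\delta^2)}\,\E N_K\to0 .
\]
Take $\nu$ and $\eps$ so small that $|r|\le\omega$. Let $\psi$ be the piece of the path $z$ between its last visit to $\bar E$ before $\tau_h$ and the time $\tau_h$. A time interval of length at most one meets at most two windows. Therefore, with probability tending to one, $\psi$ has the following properties. It lies in $D_\omega\setminus E$, starts on $\partial E$, ends on $\{z_{\max}=h\}$, and satisfies
\[
\Big|\psi(s')-\psi(s)+\int_s^{s'}\nabla U(\psi)\Big|\le5\omega\qquad\text{for }0\le s'-s\le1 .
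\]

It remains to see that the endpoints of all such paths approach $\Gamma_h$ as $\omega\to0$. Take a sequence of them with $\omega\to0$, shifted so as to end at time $0$. On bounded intervals they are within $O(\omega)$ of uniformly Lipschitz functions. So a subsequence converges locally uniformly to an orbit of the gradient flow in $D_0\setminus E$ that ends on $\{z_{\max}=h\}$. If this orbit had finite duration, it would start in $D_0\cap\partial E=Z$ and would be constant, which is impossible. It is therefore an escape orbit. This proves B).

\emph{Step 4: from the level $h$ to the spike.} At a negative minimal coordinate of $u$, equation (\ref{flow}) gives $\dot u_i\ge2|u_i|$. An orbit that is bounded in the past thus has $u\ge0$. Hence all coordinates of points of $\Gamma_h$ are at least $-1$. With probability tending to one, we therefore have $\tau_h<T$ and
\[
\min_iz_i(\tau_h)\ge-2,\qquad|\xi(\tau_h)|\le1,\qquad\delta\sup_{t\le1}|W(\tau_h+t)-W(\tau_h)|\le1 .
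\]
We work on this event, for $\tau_h\le s\le\min(T,\tau_h+1)$. Put
\[
y(s)=z(s)-\delta\big(w(s)-w(\tau_h)\big),\qquad R(s)=\max_{\tau_h\le s'\le s}|y(s')|_\infty .
\]
Then $y$ is $C^1$, $R\ge h$, $|z|_\infty\le2R$, and $\eps R\le2\rho$ for small $\eps$. We assume $4\rho\le\rho_0$ and $h>4$. The constants $C$ below do not depend on $h$ and $\rho$.

As long as $|\xi|\le R$, (\ref{rem}) gives $|r'|\le CR^2$. Apply the variation of constants formula to (\ref{fast}), and integrate the stochastic term by parts. This yields
\[
|\xi|\le C(1+\eps R^2)\le C(h^{-1}+\rho)R,
\]
and consequently
\[
|\dot y_i-y_i^2|\le C(R+R|\xi|+\eps R^3)\le C(h^{-1}+\rho)R^2 .
\]
Choose $h_1$ and $\rho_1$ so that $C(h_1^{-1}+\rho_1)\le1/8$ in both estimates. Then $|\xi|$ never reaches $R$, and both estimates hold on the whole interval.

A coordinate with $y_i=-R/2$ has $\dot y_i>0$. Since $R$ is nondecreasing, $y_i>-R/2$ throughout. A coordinate with $y_i=R$ has $\dot y_i\ge R^2/2$. Hence $R=y_{\max}$ and $\dot R\ge R^2/2$ almost everywhere. The interval thus has length at most $2/h<1$, that is, $T\le\tau_h+2/h$. At time $T$, the bounds $|\xi|\le R/8$, $z_i>-R/2-1$, and $R\le\rho/\eps+1$ leave only the possibility $z_{\max}=\rho/\eps$. This proves C), and A) follows from (\ref{tauh}).
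\end{proof}

\subsection{The weak coupling regime}
\begin{lem}\label{weak}
As $\gamma\to0$, $\Delta(\gamma)=\frac43+2d_{\min}\gamma+O(\gamma^2)$. Every ground state is within $O(\gamma)$ of $\mathbf e_i$ for some node $i$ of minimal degree.
\end{lem}
\begin{proof}
At $\gamma=0$ the ground states are the vectors $u=\mathbf e_i$, which are nondegenerate critical points. They continue to smooth branches. Since $\partial_\gamma U=2\cE(u)$, the critical values along these branches are $\frac43+2\gamma\deg(i)+O(\gamma^2)$. By compactness, the ground states lie on these branches for small $\gamma$. By Lemma~\ref{well}, $\Delta$ is the smallest of these values.
\end{proof}

\begin{rem}
The continuation argument is that of \cite[Theorem~4.4]{MZ}. Two factors of $2$ differ from the statements in \cite{MZ}. For the potential (\ref{pot}), the linear coefficient is $2d_{\min}$, and the Arrhenius exponent is twice the barrier.
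\end{rem}

\subsection{The strong coupling regime}
For a nonzero vector $v\perp\one$, define its skewness $\beta(v)$ and the real number $q(v)$ by
\[
\beta(v)=\frac{\sqrt n\,\sum_iv_i^3}{|v|^3},\qquad q(v)^3+3q(v)=\beta(v).
\]
With both maxima taken over such vectors, put
\begin{equation}\label{gammas}
\gamma_s=2\kappa_s=2\max_{v}\ \frac{|v|^2}{\cE(v)}\,\big(1+q(v)^2\big),\qquad C(G)=\max_v\frac{|v|_3^2}{\cE(v)} .
\end{equation}

\begin{thm}\label{sync}
Let $G$ be a connected graph.
\begin{description}
\item[A)] If $\gamma>\gamma_s$, then $Z=\{\one\}$, $\Delta=4n/3$, and $\Gamma_h=\{h\one\}$.
\item[B)] If $\gamma<\gamma_s$, then $\Delta<4n/3$ and $h\one\notin\Gamma_h$. The barrier is strictly increasing on $[0,\gamma_s]$. If $\gamma_s>2/\lambda_2$, it has a corner at $\gamma_s$.
\item[C)] The threshold satisfies
\begin{gather}
\max\Big\{\frac1{\lambda_2},\frac{n^{1/3}-1}{d_{\min}}\Big\}\le\kappa_s\le\frac{(n-1)^{1/3}+(n-1)^{-1/3}-1}{\lambda_2},\label{bounds}\\
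|\kappa_s-n^{1/3}C(G)|\le1/\lambda_2.\label{approx}
\end{gather}
For all-to-all coupling, the upper bound in (\ref{bounds}) is an equality.
\end{description}
\end{thm}

By Theorem~\ref{main}, $z(\tau_h)\to h\one$ in probability when $\gamma>\gamma_s$. When $\gamma<\gamma_s$, $z(\tau_h)$ stays a fixed distance away from $h\one$ with probability tending to one. The following lemma passes from ground states to firing patterns.

\begin{lem}\label{blocks}
Let $V$ be the space of vectors that are constant on the blocks of a partition of $[n]$. Suppose that $LV\subset V$ and that $\cE(v)\ge\lambda|v|^2$ for $v\perp V$. If $2u_{\max}<1+\kappa\lambda$ for every ground state $u$, then $\Gamma_h\subset V$.
\end{lem}
\begin{proof}
Along an escape orbit write $u=\bar u+v$, where $\bar u\in V$ consists of the block averages. Since $\bar u^2\in V$ is orthogonal to $v$, (\ref{flow}) gives
\[
\frac14\frac d{ds}|v|^2=\sum_i(u_i+\bar u_i)v_i^2-|v|^2-\kappa\cE(v)\le(2u_{\max}-1-\kappa\lambda)|v|^2 .
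\]
Near $s=-\infty$ the last coefficient is below a negative constant. Since $v$ is bounded, it vanishes there. The space $V$ is invariant under (\ref{flow}), so $v\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sync}]
Normalize $v\perp\one$ by $|v|^2=n$, and put $q=q(v)$ and $b=\kappa\cE(v)/n$. For $u=\one+tv$,
\[
\|u\|^2=n\big(1+(1+b)t^2\big),\qquad\sum_iu_i^3=n\big(1+3t^2+(q^3+3q)t^3\big).
\]
The proof rests on the polynomial identity
\begin{equation}\label{identity}
\big(1+(2+q^2)t^2\big)^3-\big(1+3t^2+(q^3+3q)t^3\big)^2=t^2(t-q)^2\big(3-2qt+(3q^2+8)t^2\big).
\end{equation}
Its last factor has negative discriminant and is therefore positive.

Let $\kappa>\kappa_s$. Then $b>1+q^2$ for every $v$. Each nonconstant $u\ge0$ is a positive multiple of some $\one+tv$ with $t\neq0$, so (\ref{identity}) gives $\|u\|^6>n|u|_3^6$. Hence $S=n^{1/3}$ and $Z=\{\one\}$. Definition (\ref{gammas}) shows that $\kappa_s\ge1/\lambda_2$. Lemma~\ref{blocks} with a single block now proves A).

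Let $\kappa<\kappa_s$. Then $b<1+q^2$ for some $v$. Take $t=q$ if $q\ne0$, and a small $t\neq0$ if $q=0$. In both cases $\|u\|^6<n(\sum u_i^3)^2\le n|u|_3^6$. Thus $S<n^{1/3}$ and $\one\notin Z$. The orbit through $h\one$ tends to $\one$ in the past, so it is not an escape orbit. Strict monotonicity follows from the concavity of $S$. If $\kappa_s>1/\lambda_2$, a maximizer in (\ref{gammas}) has $q\neq0$. Testing with $u=\one+qv$ gives $S(\kappa)\le n^{1/3}-(\kappa_s-\kappa)\cE(u)/|u|_3^2$, and so there is a corner. This proves B).

The second lower bound in (\ref{bounds}) follows from (\ref{Supper}). By the Lagrange multiplier rule, a maximizer of $\beta$ takes two values. If the larger one is taken $k$ times, then $\beta=(n-2k)/\sqrt{k(n-k)}$. This gives Wilkins' bound $|\beta|\le(n-2)/\sqrt{n-1}$ \cite{Wi}. Equivalently, $\max|q|=(n-1)^{1/6}-(n-1)^{-1/6}$. The upper bound in (\ref{bounds}) follows. It is attained on the complete graph, where $\cE(v)=\lambda_2|v|^2$ for all $v\perp\one$.

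Finally, $q^2\le|\beta|^{2/3}\le n^{1/3}|v|_3^2/|v|^2$, so $\kappa_s\le1/\lambda_2+n^{1/3}C(G)$. Testing (\ref{S}) with a maximizer for $C(G)$ gives
\begin{equation}\label{test}
S(\kappa)\le(\kappa+1/\lambda_2)/C(G).
\end{equation}
At $\kappa=\kappa_s$ this is the other half of (\ref{approx}).
\end{proof}

\begin{rem}
The value for the complete graph is equivalent to a known hypercontractivity constant \cite{Ol,Wo}. Frank and Ivanisvili \cite{FI} reduce a different cubic inequality, on cycles, to an estimate for the third moment of the mean-zero part.
\end{rem}

\subsection{Intermediate coupling strength: the cubic law and clusters}
The synchronous saddle has a single unstable direction as soon as $\gamma>2/\lambda_2$. By Theorem~\ref{sync}, it may become the lowest saddle only at a much larger coupling. In the range between these values, the barrier is essentially determined by $\gamma_s$.

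\begin{thm}\label{cubic}
For every connected graph and every $\gamma>2/\lambda_2$,
\[
1\le\frac{\Delta(\gamma)}{\frac{4n}3\min\{1,\gamma/\gamma_s\}^3}\le\Big(\frac{\gamma\lambda_2+2}{\gamma\lambda_2-2}\Big)^3 .
\]
In particular, the ratio tends to $1$ as $\gamma\lambda_2\to\infty$, uniformly over all graphs.
\end{thm}
\begin{proof}
By concavity,
\begin{equation}\label{concave}
S(\kappa)\ge n^{1/3}\min\{1,\kappa/\kappa_s\},\qquad\kappa\ge0,
\end{equation}
with equality for $\kappa\ge\kappa_s$. For $1/\lambda_2<\kappa<\kappa_s$, (\ref{test}) and (\ref{approx}) give
\[
\frac{S(\kappa)}{n^{1/3}}\le\frac{\kappa+1/\lambda_2}{\kappa_s-1/\lambda_2}\le\frac\kappa{\kappa_s}\cdot\frac{\kappa\lambda_2+1}{\kappa\lambda_2-1}.\qedhere
\]
\end{proof}

Spikes can also start in clusters.

\begin{ex}\label{clusters}
Let $G$ consist of two complete graphs on $m\ge9$ nodes joined by a perfect matching, and let $\gamma$ lie in the nonempty interval
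\[
\frac{4(2m)^{1/3}-2}{m}<\gamma<1 .
\]
The eigenvalues of $L$ are $0,2,m,m+2$. The first two belong to the space $V$ of vectors constant on each clique. Every ground state has $u_{\max}\le|u|_3=S\le(2m)^{1/3}$. So Lemma~\ref{blocks} applies with $\lambda=m$, and $\Gamma_h\subset V$. On the other hand, $\gamma<2/\lambda_2\le\gamma_s$, so $h\one\notin\Gamma_h$. Thus, in every firing pattern, the $m$ cells of one clique are at the level $h$ and the other $m$ cells are strictly below it.
\end{ex}

\section{The minimization problem on the cube}\label{another}
The problem studied in \cite{MZ} is
\begin{equation}\label{cubeproblem}
\Delta_\square(\gamma)=\min\{U(z):\ z_{\max}=1\}.
\end{equation}
The cube in \cite{MZ} also has lower faces, which are placed so far away that they contain no minimizers. Let $L^i$ be the matrix $L$ without its $i$th row and column, and let $\lambda_1(L^i)$ be its smallest eigenvalue. Put
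\[
\gamma_\square=2/\min_i\lambda_1(L^i).
\]
Theorem~4.7 of \cite{MZ} shows that $\one$ is a minimizer for $\gamma\ge\gamma_\square$. The next theorem describes the remaining range.

\begin{thm}\label{cube}
Let $G$ be a connected graph.
\begin{description}
\item[A)] If $\gamma\ge\gamma_\square$, then $\one$ is the only minimizer in (\ref{cubeproblem}). If $0<\gamma<\gamma_\square$, then every minimizer has exactly one coordinate equal to $1$.
\item[B)] We have $\gamma_\square>\gamma_s$, $\ \gamma_\square\ge2(n-1)/d_{\min}$, and $\Delta_\square(\gamma)\le\frac43+2d_{\min}\gamma$.
\item[C)] $\Delta_\square(\gamma)<\Delta(\gamma)$ for $0<\gamma<\gamma_\square$. Both barriers equal $4n/3$ for $\gamma\ge\gamma_\square$.
\end{description}
\end{thm}
\begin{proof}
As in \cite{MZ}, put $y=\one-z$. The constraint says that $y\ge0$ and that some coordinate of $y$ vanishes. We have
\[
U=\frac{4n}3+\kappa\cE(y)-|y|^2+\frac13\sum_iy_i^3 .
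\]
If $\gamma\ge\gamma_\square$, the quadratic part is nonnegative, and $y=0$ is the only minimizer.

Let $0<\gamma<\gamma_\square$. Then the quadratic part is negative at the vector of absolute values of a lowest eigenvector of some $L^i$, extended by $y_i=0$. Small multiples of this vector show that $\Delta_\square<4n/3$. Suppose that a minimizer $y$ has two zero coordinates. Then any zero coordinate $y_l$ can be increased without violating the constraint. Hence
\[
0\le\partial U/\partial y_l=-\gamma\sum_{j\sim l}y_j ,
\]
and $y$ vanishes at all neighbors of $l$. Since $G$ is connected, $y=0$, which is a contradiction. This proves A).

For B), note that $\gamma_\square/2$ is the maximum of $|y|^2/\cE(y)$ over nonzero vectors with a zero coordinate. Let $v$ be a maximizer for $\gamma_s$, and choose $i$ with $|v_i|=|v|_\infty$. The vector $y=v-v_i\one$ gives
\[
\gamma_\square/2\ge(|v|^2+n|v|_\infty^2)/\cE(v).
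\]
This exceeds $\kappa_s$, because $|v|^2q^2\le|v|^2\beta^2/9\le n|v|_\infty^2/9$. The other two bounds follow by testing with $y=\one-\mathbf e_i$ and with $u=\mathbf e_i$, respectively.

For C), only the case $0<\gamma<\gamma_\square$ with $\Delta<4n/3$ remains. Then a ground state $u$ is not constant. By (\ref{EL}), a zero coordinate of $u$ would force all its neighbors to vanish, so $u>0$. Summing (\ref{EL}) gives $\sum u_i(u_i-1)=0$, and hence $u_{\max}>1$. The point $tu$ with $t=1/u_{\max}<1$ is admissible in (\ref{cubeproblem}). Its potential is $\Delta(3t^2-2t^3)<\Delta$.
\end{proof}

\begin{rem}
In \cite[\S4.5]{MZ}, clusters of size $k$ are identified with minimizers of (\ref{cubeproblem}) that have $k$ coordinates equal to $1$. By A), no such global minimizer exists for $1<k<n$, on any connected graph. Example~\ref{clusters} shows that clusters do occur among the firing patterns of Theorem~\ref{main}.
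\end{rem}

\section{The network topology and the onset of synchrony}\label{topology}
We write $a=\Theta(b)$ if $a/b$ lies between two positive constants that depend neither on the size of the network nor on $\gamma$.

\subsection{Lattices}
\begin{thm}\label{lattice}
Let $G$ be the nearest-neighbor lattice $[N]^d$, with $d\ge1$ fixed and $N\ge3$. Then
\[
\gamma_s=\Theta\big(N^{\max\{2,d/3\}}\big),\qquad
\Delta(\gamma)=\Theta\big(\min\{N^d,\gamma^{\min\{d,6\}/2}\}\big)\quad\text{for }\gamma\ge2 .
\]
If $d\ge2$, then $\gamma_s>2/\lambda_2$, so the barrier has a corner at the onset of synchrony.
\end{thm}
\begin{proof}
Here $\lambda_2=4\sin^2(\pi/(2N))$, so the lower bound for $\gamma_s$ follows from (\ref{bounds}). We prove the upper bound for all $N\ge2$.

Let $d\ge6$. Finitely supported functions on $\mathbb Z^d$ satisfy the Sobolev inequality $|f|^2_{2d/(d-2)}\le C\cE(f)$ \cite{Va}, and $2d/(d-2)\le3$. Extend $v\perp\one$ to $\mathbb Z^d$ by reflections. Multiply it by a $(1/N)$-Lipschitz cutoff that equals $1$ on $[N]^d$ and vanishes outside the concentric box of side $3N$. This gives
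\[
|v|_3^2\le C\big(\cE(v)+N^{-2}|v|^2\big)\le C'\cE(v).
\]
Thus $C(G)=O(1)$, and $\kappa_s=O(N^{d/3})$ by (\ref{approx}). For $d<6$, regard $v$ as a function on $[N]^6$ that does not depend on the extra coordinates. This preserves $\beta(v)$ and $\cE(v)/|v|^2$. So $\kappa_s=O(N^2)$ by (\ref{gammas}).

For $d\ge6$, the order of $\Delta$ follows from (\ref{Supper}) and (\ref{concave}). Let $d<6$ and $\ell=\min\{N,\lfloor\sqrt\kappa\rfloor\}$. We must show that $S=\Theta(\ell^{d/3})$. Cover $G$ by sub-boxes $Q$ of side $\ell$ with multiplicity at most $2^d$. By (\ref{concave}) and the bound just proved, the constant (\ref{S}) of each $Q$ is at least $c\ell^{d/3}$. This is also trivially true for $\ell=1$. Writing $u_Q$ for the restriction of $u$ to $Q$, we get
\[
|u|_3^2\le\sum_Q|u_Q|_3^2\le c^{-1}\ell^{-d/3}\sum_Q\|u_Q\|^2\le2^dc^{-1}\ell^{-d/3}\|u\|^2 .
\]
For the opposite bound, use (\ref{Supper}) if $\ell=N$. Otherwise $\kappa\le4\ell^2$. Then the function $u(x)=(1-(\max_jx_j-1)/\ell)_+$ has $\|u\|^2=O(\ell^d)$ and $|u|_3^3=\Theta(\ell^d)$.

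Finally, let $d\ge2$, and let $\langle\cdot\rangle$ denote the average over $G$. Put
\[
\phi_j(x)=\sqrt2\cos\big(\pi(x_j-\tfrac12)/N\big),\qquad \phi=\phi_1+\phi_2,\qquad\psi=\phi_1^2+\phi_2^2-2 .
\]
The vectors $\phi$, $2\phi_1\phi_2$, and $\psi$ are orthogonal eigenvectors of $L$ with mean squares $2$, $4$, and $1$. Their eigenvalues are $\lambda_2$, $2\lambda_2$, and $(1+1/b)\lambda_2$ for some $b>0$. Moreover, $\langle\phi^3\rangle=0$ and $\phi^2=2+2\phi_1\phi_2+\psi$. For $v=\phi+t(2\phi_1\phi_2+b\psi)$ we find $\langle v^3\rangle=3(4+b)t+O(t^2)$, and
\[
q(v)^2=\frac{(4+b)^2}8t^2+O(t^3),\qquad\frac{\cE(v)}{\lambda_2|v|^2}=1+\frac{4+b}2t^2+O(t^4).
\]
Since $(4+b)^2/8>(4+b)/2$, a small $t\ne0$ in (\ref{gammas}) gives $\gamma_s>2/\lambda_2$.
\end{proof}

\subsection{Expanders and random graphs}
Consider a family of graphs with bounded degrees and with $\lambda_2$ bounded away from zero. By (\ref{Supper}), (\ref{bounds}), and (\ref{concave}),
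\[
\gamma_s=\Theta(n^{1/3}),\qquad\Delta(\gamma)=\Theta(\min\{n,\gamma^3\})\quad\text{for }\gamma\ge2 .
\]
In contrast, $\Delta_\square(\gamma)=O(\gamma)$ by Theorem~\ref{cube}. At $\gamma=\gamma_s$, the two exponents differ by a factor of order at least $n^{2/3}$.

For random regular graphs we can identify the constant in front of $n^{1/3}$. Fix $d\ge3$. Let $\T_d$ be the infinite $d$-regular tree. For $k\ge3$, let $\T_{d,k}$ be the connected $d$-regular graph whose only cycle has length $k$. For these infinite graphs $H$, put
\[
C(H)=\sup\{|f|_3^2/\cE(f):\ 0\neq f\in\ell^2(H)\}.
\]
Let $X_3,X_4,\dots$ be independent Poisson variables with means $(d-1)^k/(2k)$. Almost surely, some of them are positive. Put
\[
Y=\sup\{C(\T_{d,k}):\ X_k\ge1\}.
\]

\begin{thm}\label{random}
Let $G_n$ be a uniformly random simple $d$-regular graph on $n$ nodes, with $dn$ even. As $n\to\infty$,
\[
n^{-1/3}\gamma_s(G_n)\to2Y\quad\text{in distribution.}
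\]
If $\gamma_n\to\infty$ and $\gamma_n=o(n^{1/3})$, then $\gamma_n^{-3}\Delta(\gamma_n)\to1/(6Y^3)$ in distribution. The variable $Y$ satisfies $1/d\le Y\le1/(d-2\sqrt{d-1})$ and is not almost surely constant.
\end{thm}

We need two lemmas. For any graph $H$, let $C_M(H)$ be the supremum of $|f|_3^2/\cE(f)$ over nonzero $f$ whose support is connected and has at most $M$ nodes.

\begin{lem}\label{local}
Let $H$ be a connected graph of bounded degree with more than $M$ nodes. If $\cE(v)=1$ and $|v|^2\le1/\alpha$, then $|v|_3\le C_M(H)^{1/2}+\alpha^{-1/2}M^{-1/6}$.
\end{lem}
\begin{proof}
Put $t=(\alpha M)^{-1/2}$ and $f_i=(|v_i|-t)_+$. The support of $f$ has at most $M$ nodes, and $\cE(f)\le1$. Let $f^{(j)}$ be the restrictions of $f$ to the components of its support. Then
\[
|f|_3^2\le\sum_j|f^{(j)}|_3^2\le C_M(H)\sum_j\cE(f^{(j)})=C_M(H)\,\cE(f).
\]
The remainder $\min\{|v_i|,t\}$ has $\ell^3$ norm at most $(t/\alpha)^{1/3}=\alpha^{-1/2}M^{-1/6}$.
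\end{proof}

\begin{lem}\label{trees}
Let $H$ be $\T_d$ or $\T_{d,k}$. Then $1/d\le C(H)\le1/(d-2\sqrt{d-1})$, and $C_M(H)\uparrow C(H)$ as $M\to\infty$. Moreover, $C(\T_{d,k})>C(\T_d)$ for every $k$, and $C(\T_{d,k})\to C(\T_d)$ as $k\to\infty$.
\end{lem}
\begin{proof}
A function supported at one node gives $C(H)\ge1/d$. Orient $H$ so that exactly one edge leaves each node: towards a fixed end of the tree, or towards and around the cycle. For an edge $i\to j$ use
\[
2f_if_j\le\sqrt{d-1}\,f_i^2+f_j^2/\sqrt{d-1}.
\]
Summation gives $\cE(f)\ge(d-2\sqrt{d-1})|f|^2$. This proves the upper bound. With Lemma~\ref{local}, it also shows that $C_M(H)\to C(H)$, uniformly in $H$. On a $d$-regular graph, $\cE(f)$ depends only on $f$ and the subgraph induced by its support. Hence $C_M(\T_{d,k})=C_M(\T_d)$ for $k>M$, and so $C(\T_{d,k})\to C(\T_d)$.

Next we show that $C=C(\T_d)$ is attained. Take $f^{(j)}\ge0$ with $|f^{(j)}|_3=1$ and $\cE(f^{(j)})\to1/C$. These functions are bounded in $\ell^2$, so their maxima are bounded away from zero. Move the maxima to a fixed node by automorphisms, and pass to a weak limit $f\ne0$ along a subsequence. Put $t=|f|_3^3$. By the Brezis--Lieb lemma \cite{BL}, $|f^{(j)}-f|_3^3\to1-t$. Weak convergence gives
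\[
1/C=\cE(f)+\lim_j\cE(f^{(j)}-f)\ge\big(t^{2/3}+(1-t)^{2/3}\big)/C .
\]
Thus $t=1$, and $f$ is a maximizer. It satisfies $Lf=f^2/C$ and is therefore positive everywhere.

Let $\pi:\T_d\to\T_{d,k}$ be the universal covering, and put $\tilde f(x)=(\sum_{\pi(y)=x}f(y)^2)^{1/2}$. The edges above a given edge match the two fibers bijectively. The triangle inequality in $\ell^2$ then gives $\cE(\tilde f)\le\cE(f)$. Since $f>0$ and each fiber has more than one point, $|\tilde f|_3>|f|_3$. Hence $C(\T_{d,k})>C(\T_d)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{random}]
We use three known facts.
\begin{description}
\item[(a)] With probability tending to one, $\lambda_2(G_n)\ge\alpha:=(d-2\sqrt{d-1})/2$ \cite{Fr}.
\item[(b)] For fixed $M$, the numbers of cycles of lengths $3,\dots,M$ in $G_n$ converge jointly in distribution to $X_3,\dots,X_M$ \cite{Bo,Wor}.
\item[(c)] For fixed $M$, with probability tending to one, every ball of radius $3M$ in $G_n$ contains at most one cycle, and some such ball contains none \cite{Wor}.
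\end{description}
A function $f$ supported on at most $M$ nodes has $|f|^2\le M^{1/3}|f|_3^2$. Insert it into the inequality $n^{1/3}|f|_3^2\le|f|^2+\kappa_s\cE(f)$. This gives the first of the bounds
\begin{equation}\label{sandwich}
\big(1-(M/n)^{1/3}\big)C_M(G_n)\le\frac{\kappa_s}{n^{1/3}}\le\big(C_M(G_n)^{1/2}+\alpha^{-1/2}M^{-1/6}\big)^2+\frac1{\alpha n^{1/3}} .
\end{equation}
The second holds on the event (a), by (\ref{approx}) and Lemma~\ref{local}.

On the event (c), consider the connected induced subgraphs of $G_n$ with at most $M$ nodes. Up to isomorphism, they are exactly those of $\T_d$, together with those of $\T_{d,k}$ for each cycle length $k\le M$ present in $G_n$. Also $C_M(\T_{d,k})\ge C_M(\T_d)$, with equality for $k>M$. By (b), $C_M(G_n)$ therefore converges in distribution to
\[
Y_M=\sup\{C_M(\T_{d,k}):\ X_k\ge1\}.
\]
By Lemma~\ref{trees}, $Y_M\uparrow Y$, and $Y$ obeys the stated bounds. Letting first $n\to\infty$ and then $M\to\infty$ in (\ref{sandwich}) proves the limit for $\gamma_s$. The limit for $\Delta$ follows from it and Theorem~\ref{cubic}.

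By Lemma~\ref{trees}, there is $k_0$ with $\sup_{k>k_0}C(\T_{d,k})<C(\T_{d,3})$. Thus $Y\ge C(\T_{d,3})$ when $X_3\ge1$, while $Y<C(\T_{d,3})$ when $X_3=\dots=X_{k_0}=0$. Both events have positive probability.
\end{proof}

\section{Discussion}\label{discuss}
Near the saddle-node bifurcation, the exponential rate of spontaneous spiking depends on the individual neuron only through the four numbers in Assumption~\ref{SN}. It depends on the graph only through the function $S$. The barrier increases strictly from $4/3$ to $4n/3$ and reaches the latter value at the threshold (\ref{gammas}). The geometric viewpoint of \cite{MZ} remains valid once the cube is replaced by the ellipsoid $E$: the minima of the potential on its surface determine the firing patterns.

Algebraic connectivity alone does not determine the onset of synchrony. It controls the local stability of the synchronous saddle, but this saddle competes with localized ones. On an expander of bounded degree, a single cell can be driven to fire at a cost of order $\gamma^3$, whereas driving all cells costs order $n$. This accounts for the scale $n^{1/3}$. On a random regular graph, the cheapest localized configurations sit near short cycles. A bounded number of edges thus changes the threshold at leading order, however large the network is.

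The results have three limitations. First, Theorem~\ref{main} concerns a fixed network and coupling of order $\sqrt\mu$. The limits in Section~\ref{topology} are taken after the small noise limit, so they say nothing about large networks at a fixed noise level. Second, the asymptotics are logarithmic, and we have not computed prefactors. Third, we describe how the first spike starts. A cell that has fired may then recruit its neighbors, and the resulting wave can make the network look synchronous well below $\gamma_s$. Since the barrier is monotone in $\gamma$, it cannot by itself produce the nonmonotone firing rate seen in the simulations of \cite{MZ}. Combining the present results with an analysis of this recruitment is a natural next step.

\end{document}
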